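# An elementary proof of Beauville's ampleness criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Beauville's ampleness criterion for globally generated rank 2 bundles on surfaces using only the definition of ampleness and linear algebra on global sections. The argument extends to every rank and every characteristic.

## 1. Known results and what is new

**Theorem A** (Beauville [1, Proposition 1]). *Let $S$ be a smooth complex projective surface, and let $E$ be a globally generated rank 2 vector bundle on $S$ with $h^0(E)\ge 4$. Assume that the group $N^1(S)$ of divisors modulo numerical equivalence is generated by $c_1(E)$. Then either $E$ is ample, or $E\cong\mathcal O_S\oplus\det E$.*

Beauville's proof starts from Gieseker's lemma ([2]; [4, Proposition 6.1.7]): if $E$ is not ample, it has a quotient $\mathcal O_C$ for some irreducible curve $C$. He proves $c_1^2(E)>c_2(E)$ using Kodaira vanishing, and deduces that $\ker(E\to\mathcal O_C)$ has negative discriminant. He then applies Bogomolov's instability theorem and identifies the destabilizing line bundle by further Chern class estimates. This is the only earlier proof I know of; I have not been able to search the literature.

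**What is new.** The proof in §2 uses no instability theorem, no vanishing theorem and no second Chern class. All of these are replaced by one step: choose a section vanishing at a point outside $C$, and wedge it with other sections. In §3 we show that the same argument works in any rank, in any characteristic, on singular surfaces, and with the hypothesis on $N^1(S)$ replaced by the irreducibility of the curves in $|\det E|$.

**Credit.** Step 1 below is the standard argument for Gieseker's lemma, included to keep the proof self-contained. The idea of using a Picard number one hypothesis only through the irreducibility of the curves in a linear system appears in Lazarsfeld's paper [3].

**Conventions.** We write $E(x)$ for the fibre of $E$ at a closed point $x$. For a subspace $W\subset H^0(E)$, we put $W(x)=\{s(x):s\in W\}\subset E(x)$. Projective spaces and bundles parametrize hyperplanes, and $E$ is *ample* if $\mathcal O_{\mathbb P(E)}(1)$ is ample. We use two textbook facts.

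* **(F1)** A morphism of projective varieties with finite fibres is finite, and so pulls back ample line bundles to ample line bundles.
* **(F2)** If a map of vector bundles on a variety has the same rank at every point, its image is a subbundle.

## 2. Proof of Theorem A

The hypothesis on $N^1(S)$ is used only through the following property.

> $(*)$ A section of $\det E$ that vanishes on an irreducible curve $C$ and at a point outside $C$ is zero.

To check it, suppose that a nonzero section has divisor $C+R$ with $R\geq 0$. By hypothesis, $C$ is numerically equivalent to $m(C+R)$ for some integer $m$. Taking degrees in a projective embedding gives $\deg C=m(\deg C+\deg R)$. This forces $m=1$ and $R=0$, so the section has no zero outside $C$.

Now assume that $E$ is not ample, and put $V=H^0(E)$.

**Step 1. Some hyperplane $W\subset V$ fails to generate $E$ along a curve.**

Since $E$ is globally generated, $\mathcal O_{\mathbb P(E)}(1)$ is the pullback of $\mathcal O(1)$ under the morphism
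$$\varphi:\mathbb P(E)\to\mathbb P(V),\qquad (x,\ \ell\subset E(x))\longmapsto\{s\in V: s(x)\in\ell\}.$$
By (F1), the fibre of $\varphi$ over some hyperplane $W\subset V$ is infinite. Each point $(x,\ell)$ of this fibre satisfies $\ell=W(x)$, because $V\to E(x)$ is onto. Hence the closed set
$$D=\{x\in S: W(x)\ne E(x)\}$$
is infinite, and so contains an irreducible curve $C$.

**Step 2. $D=S$.**

Choose a point $p\notin C$. Since $\dim W\ge3>\dim E(p)$, there is a nonzero $s\in W$ with $s(p)=0$. For every $t\in W$, the section $s\wedge t$ of $\det E$ vanishes at $p$, and it vanishes on $C$ because $C\subset D$. By $(*)$, $s\wedge t=0$. Thus $W(x)=\mathbb C\,s(x)$ on the dense open set where $s(x)\neq0$. Since $D$ is closed, $D=S$.

**Step 3. $E$ splits.**

Write $V=\mathbb Ce\oplus W$. At every point $x$ we have $E(x)=\mathbb C\,e(x)+W(x)$ and $W(x)\ne E(x)$. So $W(x)$ is a line not containing $e(x)$. By (F2), the image of $W\otimes\mathcal O_S\to E$ is a line subbundle $L$, and $E=\mathcal O_S\,e\oplus L\cong\mathcal O_S\oplus L$. Taking determinants gives $L\cong\det E$. $\blacksquare$

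## 3. The same argument in general

This section is not needed for Theorem A.

**Theorem B.** *Let $S$ be an integral projective surface over an algebraically closed field. Let $E$ be a globally generated vector bundle of rank $r\ge1$ on $S$ with $h^0(E)\ge r+2$. Assume that the zero set of every nonzero section of $\det E$ is irreducible. Then $E\cong\mathcal O_S^{\oplus a}\oplus A$ for some $0\le a<r$ and some ample vector bundle $A$.*

*Proof.* Property $(*)$ holds, because an irreducible proper closed subset of $S$ that contains a curve equals that curve. We use induction on $r$. If $E$ is ample, take $a=0$. Otherwise, Step 1 applies unchanged and gives $W$, $D$ and $C\subset D$.

Choose $p\notin C$. Since $\dim W\ge r+1$, there is a nonzero $s\in W$ with $s(p)=0$. Suppose that $D\ne S$. Then there is a point $y\notin D$ with $s(y)\ne0$, and we can choose $t_2,\dots,t_r\in W$ such that $s(y),t_2(y),\dots,t_r(y)$ is a basis of $E(y)$. The section $s\wedge t_2\wedge\dots\wedge t_r$ of $\det E$ is nonzero at $y$, but vanishes on $C$ and at $p$. This contradicts $(*)$, so $D=S$.

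As in Step 3, the spaces $W(x)$ form a subbundle $F$ of rank $r-1$, and $E\cong\mathcal O_S\oplus F$. The bundle $F$ is globally generated, with
$$\det F\cong\det E,\qquad h^0(F)=h^0(E)-1\ge(r-1)+2.$$
For $r=1$ this is impossible, since then $F=0$; so in that case $E$ is ample. For $r\geq2$, the induction hypothesis applied to $F$ completes the proof. $\blacksquare$

**Remarks.**

1. Beauville remarks in [1] that it is not clear how to weaken the condition $N^1(S)=\mathbb Z\cdot c_1(E)$. Theorem B gives one way. For example, on a smooth surface it suffices to have an ample divisor $H$ with $2\,H\cdot\Gamma>H\cdot c_1(E)$ for every irreducible curve $\Gamma$, since no member of $|\det E|$ can then have two components.

2. The bound on $h^0(E)$ cannot be lowered. The bundle $T_{\mathbb P^2}(-1)$ is globally generated of rank 2, with determinant $\mathcal O(1)$ and $h^0=3$. It is indecomposable, and it is not ample because its restriction to a line is $\mathcal O\oplus\mathcal O(1)$.

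## References

These are cited for credit only. The proofs above do not rely on them.

[1] A. Beauville, *An ampleness criterion for rank 2 vector bundles on surfaces*, arXiv preprint, June 2018.

[2] D. Gieseker, *p-ample bundles and their Chern classes*, Nagoya Math. J. **43** (1971), 91–116.

[3] R. Lazarsfeld, *Brill–Noether–Petri without degenerations*, J. Differential Geom. **23** (1986), 299–307.

[4] R. Lazarsfeld, *Positivity in Algebraic Geometry II*, Ergeb. Math. Grenzgeb. (3) **49**, Springer, 2004.
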